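\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmI}{Theorem\;I}
\newtheorem*{thmII}{Theorem\;II}
\newtheorem*{flem}{Fundamental Lemma}
\newtheorem*{key}{Key Lemma}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\s}{\smallskip}

\begin{document}
\title[Bi-Lipschitz and $C^1$ classification in $\R^2$]{The Bi-Lipschitz and $C^1$ Classifications\\ of Real Analytic Functions in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When do two real analytic function germs of two variables differ by a bi-Lipschitz change of coordinates? When by a $C^1$ change? We answer both questions for all germs, with isolated singularities or not.

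The answers are read off one complex curve, $f_x+if_y=0$. Its Newton--Puiseux roots single out finitely many horns in the real plane, the ``valleys'' of the gradient. Along each valley $f$ has a ``critical value'', a fractional power series known to a finite precision. A change of coordinates can reparameterize a critical value. Up to an explicit order, it cannot alter the way one critical value depends on another.

In Theorem I, these dependences and some discrete data form a complete bi-Lipschitz invariant. In Theorem II, one more term of each series gives the $C^1$ classification. In both cases an equivalence, if it exists, can be chosen subanalytic.

That there are bi-Lipschitz moduli was discovered by Henry and Parusi\'nski (\cite{HP1}, \cite{HP2}). Koike and Parusi\'nski (\cite{KoP}) found invariants of both relations, and classified the weighted homogeneous germs up to $C^1$ equivalence.
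\end{abstract}

\maketitle

\section{Results.}

Let $f,g:(\R^2,0)\to(\R,0)$ be non-zero analytic germs. They are \df{bi-Lipschitz equivalent} (resp.\ \df{$C^1$ equivalent}) if $f=g\circ H$ for a germ $H$ of a bi-Lipschitz homeomorphism (resp.\ $C^1$ diffeomorphism) of $(\R^2,0)$. We make all definitions for $f$; a prime indicates the same object for $g$.

Write $z=x+iy=te^{i\theta}$. If $m$ is the multiplicity of $f$, then
$$F(\theta,t):=f(te^{i\theta})=t^m\big(p(\theta)+O(t)\big),\qquad p\not\equiv0 .$$

Puiseux series are convergent fractional power series in $t>0$. We write $\ord$ for the order and $\lt$ for the leading term, with $\ord 0=\infty$, $\lt 0=0$.

An \df{arc} is a bounded real Puiseux series $\alpha$, taken modulo $2\pi$ and identified with the curve $te^{i\alpha(t)}$. Two arcs are \emph{tangent} if $\alpha(0)=\beta(0)$. Their \df{contact} is then $c(\alpha,\beta):=\ord(\alpha-\beta)$; otherwise it is $0$. (The usual contact order is $1+c$.) The same words apply to complex series with real constant term. For a function $\Phi(\theta,t)$ we put $\Phi(\alpha):=\Phi(\alpha(t),t)$. Call $\alpha$ a \df{zero arc} if $F(\alpha)=0$.

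\s

Regard $\nabla f$ as the complex number $f_x+if_y$, and put
$$\Gamma:=\bar z\,\nabla f=tF_t+iF_\theta=t^m\big(mp+ip_\theta+O(t)\big).$$
The real zeros of $mp+ip_\theta$ are the multiple zeros of $p$. Near each of them, say $\theta_0$, the Newton--Puiseux Theorem gives
\begin{equation}\label{fact}
\Gamma=t^m\,U(\theta,t)\prod_{\zeta(0)=\theta_0}\big(\theta-\zeta(t)\big),\qquad U(\theta_0,0)\neq0 .
\end{equation}
We call these finitely many complex series $\zeta$ the \df{roots}, and count them with multiplicity. The \df{profile} of an arc $\alpha$ is the function
$$e_\alpha(s):=m+\sum_\zeta\min\big(s,c(\alpha,\zeta)\big),\qquad 0\le s\le\infty .$$
It encodes the Newton polygon of $\Gamma$ relative to $\alpha$ (see \cite{KuPar}), and $e_\alpha(\infty)=\ord\Gamma(\alpha)$.

\s

A root has \emph{depth} $d(\zeta):=\ord\im\zeta\in(0,\infty]$, and defines the disc
$$D(\zeta):=\{\text{arcs }\alpha\mid c(\alpha,\re\zeta)\ge d(\zeta)\}.$$
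Two discs are disjoint or nested. A minimal one, $W$, is called a \df{valley}. The roots with $D(\zeta)=W$ have a common depth $d$, the \df{depth} of $W$. The mean $\alpha$ of their real parts is the \df{centre} of $W$. These roots have contact $d$ with every arc of $W$. By minimality, all other roots have smaller contact. Hence the arcs of $W$ share one profile, and $d$ is its last break. Put
$$e:=\ord\Gamma(\alpha),\qquad v:=F(\alpha),\qquad h:=\ord v .$$
We call $v$ the \df{critical value} of $W$. The valleys of infinite depth are the arcs along which $f$ is singular; there $v=0$.

\s

A valley is \df{dry} if it contains no zero arc. We shall see that this means $d<\infty$ and $e\le h<d+e$. A dry valley has a \df{precision} and a \df{clock},
$$\pi:=d+e-h\in(0,d],\qquad \tau:=|v|^{1/h}.$$
The clock is a Puiseux series of order $1$. For two dry valleys with centres $\alpha_j$, $\alpha_k$ we define the \df{transition} and its precision by
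$$T_{jk}:=\tau_k\circ\tau_j^{-1},\qquad \kappa_{jk}:=\min(\pi_j,\pi_k,c_{jk}),\qquad c_{jk}:=c(\alpha_j,\alpha_k).$$

The \df{marks} of $f$ are the zero arcs and the centres of the dry valleys. Number them counterclockwise, $\alpha_1,\dots,\alpha_n$, indices modulo $n$. On the open sector $S_j$ between $\alpha_j$ and $\alpha_{j+1}$, $f$ has a constant sign. (If $n=0$, the only sector is the punctured plane.)

\begin{thmI}
For $f$, $g$ as above, {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.

{\rm(\textbf{a})} $f$ and $g$ are bi-Lipschitz equivalent.

{\rm(\textbf{b})} $f=g\circ H$ for a subanalytic bi-Lipschitz homeomorphism $H$.

{\rm(\textbf{c})} We have $m=m'$ and $n=n'$. After replacing $g$ by $g(x,-y)$ if necessary, the marks can be numbered counterclockwise so that:

\quad{\rm(c.1)} zero arcs correspond to zero arcs, and corresponding profiles, contacts $c_{jk}$ and signs on the sectors agree;

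\quad{\rm(c.2)} $h_j=h_j'$ for each dry valley;

\quad{\rm(c.3)} $\ord(T_{jk}-T'_{jk})\ge1+\kappa_{jk}$ for each pair of dry valleys.
\end{thmI}

Note that (c.1) and (c.2) give $\kappa_{jk}=\kappa'_{jk}$. So all bi-Lipschitz moduli of $f$ are among the finitely many coefficients of the $T_{jk}$ below order $1+\kappa_{jk}$.

\s

For the $C^1$ problem we use the centres $\alpha_j$ of \emph{all} valleys. The \df{initial data} of a valley form the multiset
$$\Lambda_j:=\{\lt(\zeta-\alpha_j)\mid \zeta\text{ a root tangent to }\alpha_j\}.$$
Its \df{critical term} is $\lt v_j$ if it is dry. Otherwise it is the term of order $d_j+e_j$ in $v_j$, which may be $0$, and is $0$ if $d_j=\infty$.

\begin{thmII}
Let $L\in GL_2(\R)$. Then {\rm(A)}, {\rm(B)} and {\rm(C)} are equivalent.

{\rm(\textbf{A})} $f=g\circ H$ for a $C^1$ diffeomorphism $H$ with $DH(0)=L$.

{\rm(\textbf{B})} The same holds with $H$ subanalytic, and analytic off the origin.

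{\rm(\textbf{C})} After replacing $g$ by $g\circ L$, we have $m=m'$ and $p=p'$, and there is a bijection between the valleys, with $\alpha_j(0)=\alpha'_j(0)$, such that:

\quad{\rm(C.1)} $\Lambda_j=\Lambda_j'$, and $\lt(\alpha_j-\alpha_k)=\lt(\alpha'_j-\alpha'_k)$ for tangent $\alpha_j$, $\alpha_k$;

\quad{\rm(C.2)} corresponding critical terms are equal;

\quad{\rm(C.3)} $\ord(T_{jk}-T'_{jk})>1+\kappa_{jk}$ for each pair of dry valleys.
\end{thmII}

Thus $f$ and $g$ are $C^1$ equivalent if and only if (C) holds for some $L$ carrying one initial form to the other. By (C.1) and (C.2), corresponding valleys have the same $d$ and $e$. If one is dry, so is the other, with the same $h$.

\begin{rem}
The real invariants of Henry and Parusi\'nski \cite{HP2} are leading coefficients of $f$ along the sets where $|z||\nabla f|$ is comparable to $|f|$. We take from that paper the use of the size of the gradient. In \cite{KoP} the Newton boundary of $f$ relative to an arc is shown to be a bi-Lipschitz invariant, and its coefficients to be $C^1$ invariants. The invariance of our profiles and initial data is the analogue for $\Gamma$.

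To our knowledge, complete results were known only for special germs or coarser relations. They concern weighted homogeneous germs (\cite{KoP}, \cite{BFP}, \cite{Al}) and Lipschitz contact equivalence (\cite{BFGG}).

Valleys are real relatives of the gradient canyons of a holomorphic germ (\cite{PT}). For holomorphic germs, invariants beyond the leading coefficients have been found by Nguyen \cite{Ng} and by Migus, P\u aunescu and Tib\u ar (see \cite{MPT}). Those results are necessary conditions only.
\end{rem}

\begin{example}
Let $\sigma(y)$ be a convergent real series with $\sigma(0)>8/15$, and
$$f_\sigma:=\tfrac15x^5-\tfrac23x^3y^8+xy^{16}+xy^{18}+y^{20}\sigma(y).$$
Here $\partial f_\sigma/\partial x=(x^2-y^8)^2+y^{18}$ vanishes only at $0$. The roots are the curves $x=\pm y^4\pm\frac i2y^5+O(y^6)$. Each half-plane $\pm y>0$ contains one zero arc and two dry valleys, with $d=4$, $e=19$, $h=20$, $\kappa=3$ and
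$$v_\pm=y^{20}\big(\sigma(y)\pm(\tfrac8{15}+y^2)\big)+O(y^{24}).$$
Condition (c.3) asks for one reparameterization matching both $v_+$ and $v_-$ below order $23$. Since $v_+-v_-$ does not involve $\sigma$, that reparameterization is $t+O(t^4)$.

Hence $f_\sigma$ and $f_{\sigma'}$ are bi-Lipschitz equivalent if and only if $\sigma'(y)\equiv\sigma(\pm y)$ modulo $y^3$. Likewise, (A) holds with $L=I$ if and only if $\sigma'\equiv\sigma$ modulo $y^4$. Along every arc tangent to the $y$-axis we have $|f_\sigma|=o(|z||\nabla f_\sigma|)$. So these three bi-Lipschitz moduli lie outside the sets used in \cite{HP2}.
\end{example}

\section{Valleys.}

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. ``Subanalytic'' means globally subanalytic. We use two standard facts (\cite{DM}). A subanalytic function germ of $t>0$ is a Puiseux series. By Curve Selection, an $O$- or $o$-estimate between subanalytic functions holds near $0$ as soon as it holds along every arc.

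For a bounded Puiseux series $\gamma$ we have $t\,d\gamma/dt\to0$. Hence
\begin{equation}\label{slow}
\gamma(t_1)-\gamma(t_2)=o\big(|\log(t_1/t_2)|\big)\qquad(t_1,t_2\to0).
\end{equation}
Measure $|\theta-\zeta(t)|$ in $\C/2\pi\Z$, and define the Lipschitz function
$$\rho_f(z):=t\cdot\min\big(1,\min_\zeta|\theta-\zeta(t)|\big).$$
From (\ref{fact}) and its logarithmic derivatives we get
\begin{equation}\label{size}
|\Gamma|\asymp t^m\prod_\zeta|\theta-\zeta(t)|,\qquad |D^2f|\lesssim|\nabla f|/\rho_f .
\end{equation}
Integrating $F_\theta$ along circles then gives
\begin{equation}\label{var}
F(\beta)-F(\alpha)=O\big(t^{s+e_\alpha(s)}\big)\qquad\text{if } c(\alpha,\beta)\ge s .
\end{equation}

Next, differentiate $F(\alpha)$ with respect to $t$. Along $\alpha$ we obtain
\begin{equation}\label{euler}
tF_t=\big(\ord F(\alpha)+o(1)\big)F+o(1)F_\theta,\qquad\text{so}\quad|\Gamma|\asymp|F|+|F_\theta| .
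\end{equation}
On a zero arc the first summand is absent. In particular $h\ge e$ for every valley.

Suppose $\Gamma(\alpha)\ne0$. Call $\alpha$ \df{flat} if $|F(\alpha)|\asymp|\Gamma(\alpha)|$, and \df{steep} otherwise. By (\ref{euler}):
\begin{itemize}
\item on a steep arc, the leading coefficient of $\Gamma$ is purely imaginary, with the sign of $F_\theta$;
\item on a flat arc, its real part is non-zero, with the sign of $F$.
\end{itemize}
Formula (\ref{euler}) and these two remarks hold for any subanalytic function which is $O(t)$ and is analytic near the arc.

\begin{lem}\label{near}
Take a finite set of arcs meeting every valley. Given an arc $\alpha$, let $\beta$ be a member of the set with the largest contact $s=c(\alpha,\beta)$. Then every root satisfies $c(\alpha,\zeta)=\min(s,c(\beta,\zeta))$. Hence $\ord\Gamma(\alpha)=e_\beta(s)$.

If $s>0$ and $\zeta$ is tangent to $\beta$, then $\lt(\alpha-\zeta)=\lt\big(\lt(\alpha-\beta)-\lt(\zeta-\beta)\big)$.
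\end{lem}

\begin{proof}
Suppose $c(\alpha,\zeta)>s$. Then every arc of $D(\zeta)$ has contact $>s$ with $\alpha$. But $D(\zeta)$ contains a valley, hence a member of the set. This is impossible. So $c(\alpha,\zeta)\le s$, and the leading terms of $\alpha-\beta$ and $\zeta-\beta$ do not cancel. All the assertions follow.
\end{proof}

The lemma applies to the marks, and also to the centres of the valleys.

\begin{flem}
{\rm(1)} The directions $\alpha_j(0)$ of the marks are the zeros of $p$. An arc with $\Gamma(\alpha)\neq0$ is flat if and only if it is tangent to no mark, or lies in a valley with $h=e$.

{\rm(2)} Let $W$ be a valley with $d<\infty$ and $h>e$. Then every real Puiseux series of the form $v+O(t^{d+e})$ equals $F(\beta)$ for some $\beta\in W$.

{\rm(3)} A valley is dry if and only if $d<\infty$ and $h<d+e$.
\end{flem}

\begin{proof}
(1) Marks point to zeros of $p$. Conversely, a simple zero of $p$ is the direction of a zero arc. A multiple zero is the direction of a valley, and every valley contains a mark. Thus an arc tangent to no mark has $\ord F=\ord\Gamma=m$, and is flat. By (\ref{var}), the arcs of a valley of finite depth are all flat if $h=e$, and all steep if $h>e$.

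Now let $\alpha$ be flat and tangent to a mark. Then $e:=\ord\Gamma(\alpha)=\ord F(\alpha)>m$. So $d:=\max_\zeta c(\alpha,\zeta)$ is positive and finite. Let $D:=\{\beta\mid c(\alpha,\beta)\ge d\}$.

Take $\beta\in D$. By (\ref{var}), $F(\beta)$ has order $e$, so $\ord\Gamma(\beta)\le e$ by (\ref{euler}). On the other hand $c(\beta,\zeta)\ge c(\alpha,\zeta)$ for every root. Therefore $c(\beta,\zeta)=c(\alpha,\zeta)\le d$ for every root.

Apply this to $\beta=\re\zeta$, whenever that arc is in $D$. We find that such a root has depth $c(\re\zeta,\zeta)\le d$, with equality if $c(\alpha,\zeta)=d$. Hence $D$ is one of the discs $D(\zeta)$, and it is minimal. It is a valley with $h=e$.

(2) Let $\alpha$ be the centre. Fix $C$ and consider the horn $|\theta-\alpha(t)|\le Ct^d$. For small $t$, (\ref{size}) gives $|\Gamma|\ge2at^e$ there, with $a>0$ independent of $C$. All arcs of $W$ are steep, so $|F_\theta|\ge at^e$ on the horn for small $t$. Thus $F$ is monotone in $\theta$, and takes all values within $aCt^{d+e}$ of $v$. For $C$ large this includes the given series. The solution $\theta=\beta(t)$ is subanalytic, so it is an arc of $W$.

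(3) If $h<d+e$, then $F$ has order $h$ on all of $W$, by (\ref{var}). If $d<\infty$ and $h\ge d+e$, then (2) provides a zero arc. If $d=\infty$, the centre is a zero arc.
\end{proof}

Since $p(\theta+\pi)=\pm p(\theta)$, the directions of the marks come in opposite pairs. Hence $n\ne1$, and the angular width of $S_j$ is $\asymp t^{c_{j,j+1}}$. For a mark which is a zero arc we put $d_j:=\infty$. Then distinct marks satisfy
\begin{equation}\label{sep}
c_{jk}<\min(d_j,d_k),
\end{equation}
and so do the centres of distinct valleys.

\section{Invariance.}

Let $f=g\circ H$ with $H$ bi-Lipschitz; we do not assume that $H$ is subanalytic. Clearly $|H(z)|\asymp|z|$ and $m=m'$. Comparing difference quotients gives $|\nabla g(H(z))|\asymp|\nabla f(z)|$. For $0\le R\le1$ put
$$P_f(z,R):=\prod_\zeta\big(|\theta-\zeta(t)|+R\big).$$

For $R$ below a small constant, $t^mP_f(z,R)$ is comparable to the maximum of $|\Gamma|$ on the closed disc of centre $z$ and radius $Rt$. The upper bound follows from (\ref{slow}) and (\ref{size}). For the lower bound, take a point of the disc with the same $t$, whose angle is at distance $\gtrsim R$ from every $\re\zeta(t)$. Multiplying $R$ by a constant changes $P_f$ by a bounded factor. Therefore, uniformly in $R$,
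\begin{equation}\label{P}
P_g(H(z),R)\asymp P_f(z,R).
\end{equation}
The ratio $P_f(z,R)/P_f(z,0)$ is bounded exactly when $R\lesssim\rho_f(z)/t$. Hence
\begin{equation}\label{rho}
\rho_g(H(z))\asymp\rho_f(z).
\end{equation}

\begin{lem}\label{transport}
$H$ induces bijections between the zero arcs, and between the valleys, of $f$ and $g$. They preserve profiles. If $\alpha$, $\alpha'$ are corresponding centres, of depth $d$, then $H(\alpha)$ stays within $O(t^{1+d})$ of $\alpha'$. Dry valleys correspond to dry valleys, with $h=h'$.
\end{lem}

\begin{proof}
$H$ maps zero arcs onto zero arcs, and singular arcs onto singular arcs. So consider a valley with centre $\alpha$ and depth $d<\infty$. On every horn $|\theta-\alpha(t)|\le Ct^d$ we have $\rho_f\asymp t^{1+d}$.

Put $w(t):=H(te^{i\alpha(t)})$. By (\ref{rho}), for each small $t$ some root $\zeta'$ of $g$ satisfies $|\arg w-\zeta'(|w|)|\lesssim t^d$. A root which occurs for arbitrarily small $t$ has depth $\ge d$. Its disc contains a valley, of depth $d'\ge d$, whose centre $\alpha'$ passes within $O(t^{1+d})$ of $w(t)$.

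The point of $\alpha'$ nearest to $w(t)$ is sent by $H^{-1}$ into a horn as above. So $\rho_g\asymp t^{1+d}$ at that point, and $d'=d$. Two valleys of depth $d$ have contact $<d$. By continuity, one and the same valley serves for all small $t$. The construction applied to $H^{-1}$ gives the inverse correspondence.

Putting $R=t^s$ in (\ref{P}) gives $e_\alpha(s)=e_{\alpha'}(s)$ for $s\le d$. This also works for zero arcs, with $d=\infty$. For $s\ge d$ both profiles are constant. Finally, by (\ref{size}),
\begin{equation}\label{val}
v(t)=g(w(t))=v'(|w(t)|)+O(t^{d+e}).
\end{equation}
The last assertion now follows from part (3) of the Fundamental Lemma.
\end{proof}

For corresponding dry valleys put $\psi_j:=(\tau_j')^{-1}\circ\tau_j$. We have $T_{jk}\circ\tau_j=\tau_k'\circ\psi_k$ and $T'_{jk}\circ\tau_j=\tau_k'\circ\psi_j$. All clocks have order $1$, so
\begin{equation}\label{psi}
\ord(T_{jk}-T'_{jk})=\ord(\psi_j-\psi_k).
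\end{equation}
This identity does not involve $H$, and will also be used in \S\ref{end}.

\s

\textbf{Proof of (a)$\Rightarrow$(c).} Replacing $g$ by $g(x,-y)$ if necessary, assume that $H$ preserves orientation. Lemma \ref{transport} gives a bijection of the marks which preserves profiles and satisfies (c.2). Put $w_j(t):=H(te^{i\alpha_j(t)})$ and $\varphi_j:=|w_j|$.

We have $|w_j-w_k|\asymp t^{1+c_{jk}}$. By (\ref{sep}) for $g$, also $|w_j-w_k|\gtrsim t^{1+c'_{jk}}$. Hence $c'_{jk}\ge c_{jk}$, and equality holds by symmetry.

The paths $w_j$ lie in pairwise disjoint horns around the $\alpha'_j$. So the cyclic order is preserved, and $H(S_j)$ contains the part of $S_j'$ outside these horns. The signs therefore agree, which proves (c.1).

For a dry valley, (\ref{val}) gives $\psi_j=\varphi_j+O(t^{1+\pi_j})$. Moreover $\varphi_j-\varphi_k=O(t^{1+c_{jk}})$. Now (c.3) follows from (\ref{psi}). \qed

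\s

\textbf{Proof of (A)$\Rightarrow$(C).} We may assume $L=I$. Then $H(z)=z+o(|z|)$, so $p=p'$ and corresponding valleys are tangent. Since $H$ is $C^1$,
\begin{equation}\label{c1}
\begin{gathered}
\Gamma'(H(z))=(1+o(1))\,\Gamma(z),\\
\log\frac{H(z_1)}{H(z)}=(1+o(1))\log\frac{z_1}{z}\qquad(z\to0,\ z_1/z\to1).
\end{gathered}
\end{equation}

Take a valley with centre $\alpha$, and a rational $s$ with $0<s\le d$. By (\ref{fact}), for bounded real $u$,
$$\Gamma(\alpha(t)+ut^s,t)=t^{e_\alpha(s)}\big(J_s(u)+o(1)\big).$$
Here $J_s$ is a polynomial. Its zeros are the coefficients of $t^s$ in $\zeta-\alpha$, for the roots with $c(\alpha,\zeta)\ge s$.

By Lemma \ref{transport}, $H(te^{i\alpha(t)})$ has modulus $\varphi=t+o(t)$ and argument $\alpha'(\varphi)+b(t)t^d$, with $b$ bounded. (The last term is absent if $d=\infty$.) Apply (\ref{c1}) and (\ref{slow}) to the point of angle $\alpha(t)+ut^s$. Its image lies at angle $(u+o(1))t^s+b(t)t^d$ from $\alpha'$.

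Hence $J_s'=J_s$ for $s<d$. If $d<\infty$, then also $J_d'(u+b_0)=J_d(u)$ for every limit point $b_0$ of $b$. By the definition of the centre, the zeros of $J_d$ have purely imaginary sum, and so have those of $J_d'$. Thus $b(t)\to0$ and $J'_d=J_d$.

The non-zero zeros of the $J_s$ give the non-zero members of $\Lambda$. If $d=\infty$, the multiplicity of $0$ in $\Lambda$ is $\deg J_s$ for large $s$. So $\Lambda=\Lambda'$.

Next apply (\ref{c1}) to the points of two tangent centres at the same $t$. The real part gives $\varphi_j-\varphi_k=o(t^{1+c_{jk}})$, which is also true for non-tangent centres. The imaginary part, with (\ref{slow}) and (\ref{sep}), gives $\lt(\alpha_j-\alpha_k)=\lt(\alpha'_j-\alpha'_k)$. This proves (C.1).

Because $b\to0$, the error in (\ref{val}) is now $o(t^{d+e})$. This gives (C.2), and also $\psi_j=\varphi_j+o(t^{1+\pi_j})$ for dry valleys. So (C.3) follows from (\ref{psi}). \qed

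\section{Clocks and Gradients.}

The converse implications need two tools. The first adjusts all the clocks at once.

\begin{lem}\label{clock}
Let $\alpha_1,\dots,\alpha_n$ be distinct arcs, with contacts $c_{jk}$. For $j$ in a subset $\Delta$ of the indices, let $\pi_j>0$ and Puiseux series $\psi_j$ be given. Put $\kappa_{jk}:=\min(\pi_j,\pi_k,c_{jk})$, and suppose
$$\ord(\psi_j-\psi_k)\ge1+\kappa_{jk}\qquad(j,k\in\Delta).$$
Then there are $\varphi_1,\dots,\varphi_n$, each equal to some $\psi_r$ (or to $t$, if $\Delta=\emptyset$), with
$$\ord(\varphi_j-\varphi_k)\ge1+c_{jk}\quad(j\ne k),\qquad\ord(\varphi_j-\psi_j)\ge1+\pi_j\quad(j\in\Delta).$$
The same holds with all three inequalities strict.
\end{lem}

\begin{proof}
Assume $\Delta\neq\emptyset$. Let $r(j)$ be the first $r\in\Delta$ which maximizes $\min(c_{jr},\pi_r)$, and let $\mu_j$ be the maximum. Put $\varphi_j:=\psi_{r(j)}$. If $j\in\Delta$, then $\mu_j\ge\pi_j$. Hence $\kappa_{j,r(j)}=\pi_j$, which gives the second conclusion.

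Let $j\ne k$. For all $r$ we have $\min(c_{jr},\pi_r,c_{jk})=\min(c_{kr},\pi_r,c_{jk})$. If $\mu_j<c_{jk}$, the two functions being maximized therefore coincide, and $\varphi_j=\varphi_k$. Otherwise $\mu_j,\mu_k\ge c_{jk}$, and so $\kappa_{r(j),r(k)}\ge c_{jk}$. This gives the first conclusion. The strict version is proved in the same way.
\end{proof}

The second tool removes a small error by moving points in the direction of the gradient. It is a one-step form of the gradient flow argument of Kuiper \cite{Kui} and Kuo \cite{Kuo}. Unlike a flow, it keeps the map subanalytic.

\begin{key}
Given $K\ge1$, there are $\varepsilon_0,C>0$ with the following property. Let $\rho$ be a $K$-Lipschitz subanalytic germ with $0\le\rho\le|z|$, and let $\Omega:=\{\rho>0\}$. Let $f_0$, $f_1$ be subanalytic germs, analytic on $\Omega$ and equal off $\Omega$. Suppose that on $\Omega$ we have $G:=|\nabla f_0|>0$ and
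$$|D^2f_0|\le KG/\rho,\qquad|\nabla f_1-\nabla f_0|\le\varepsilon G,\qquad|f_1-f_0|\le\varepsilon\rho\,G,$$
where $\varepsilon\le\varepsilon_0$. Put $\nu:=\nabla f_0/G$. Then for $z\in\Omega$ near $0$ the equation
$$f_1(z+\lambda\nu(z))=f_0(z),\qquad|\lambda|\le2\varepsilon\rho(z),$$
has a unique solution $\lambda(z)$.

Define $H:=z+\lambda\nu$ on $\Omega$, and $H:=z$ off $\Omega$. Then $H$ is a germ of a subanalytic bi-Lipschitz homeomorphism, and $f_1\circ H=f_0$. On $\Omega$ it is analytic, with $\|DH-I\|\le C\varepsilon$.
\end{key}

\begin{proof}
The implied constants depend only on $K$. On the segment $z+\lambda\nu(z)$, $|\lambda|\le3\varepsilon\rho(z)$, we have $\rho\ge\rho(z)/2$. By Gronwall's inequality $\nabla f_0$, and hence $\nabla f_1$, equals $\nabla f_0(z)+O(\varepsilon)G(z)$ on this segment. So $f_1$ increases along it at the rate $(1+O(\varepsilon))G(z)$. This gives existence and uniqueness. The solution is subanalytic, and it is analytic by the Implicit Function Theorem.

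Differentiating $f_1\circ H=f_0$ gives
$$\langle\nu,\nabla f_1(H)\rangle\,\nabla\lambda=\nabla f_0-(I+\lambda D\nu)^{T}\,\nabla f_1(H).$$
Since $|D\nu|\le K/\rho$, the right side is $O(\varepsilon)G$. Hence $\nabla\lambda=O(\varepsilon)$ and $\|DH-I\|\le C\varepsilon$.

The map $H-\mathrm{id}$ is continuous and vanishes off $\Omega$. Cut a segment at its first and last points outside $\Omega$, if there are any. We see that $H-\mathrm{id}$ is $C\varepsilon$-Lipschitz. For $C\varepsilon_0<1$, $H$ is therefore a bi-Lipschitz homeomorphism near $0$.
\end{proof}

\section{End of Proof.}\label{end}

The implications (b)$\Rightarrow$(a) and (B)$\Rightarrow$(A) are trivial. In each of the remaining two, we construct a map $H_0$ taking the distinguished arcs of $f$ to those of $g$. We then correct it by the Key Lemma.

\s

\textbf{Proof of (c)$\Rightarrow$(b).} If $n=0$, take $H_0=\mathrm{id}$ and omit Steps 1 and 2.

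\s

\emph{Step 1: matching the values on the marks.} By (c.3) and (\ref{psi}), Lemma \ref{clock} applies to the marks, with $\Delta$ indexing the dry valleys. It gives series $\varphi_j\asymp t$ with
\begin{equation}\label{compat}
\varphi_j-\varphi_k=O(t^{1+c_{jk}}).
\end{equation}
For a dry valley, $v_j$ and $v_j'$ have the same sign by (c.1). So the lemma also gives $v_j'(\varphi_j)=v_j+O(t^{d_j+e_j})$. We remove this error as follows.

If $h_j=e_j$, then $\pi_j=d_j>c_{jk}$ for all $k\neq j$. We can then replace $\varphi_j$ by $\psi_j$ without losing (\ref{compat}), and we put $\beta_j:=\alpha_j'$. If $h_j>e_j$, part (2) of the Fundamental Lemma gives an arc $\beta_j$, in the valley of $\alpha'_j$, with $F'(\beta_j)=v_j\circ\varphi_j^{-1}$. For a zero arc put $\beta_j:=\alpha_j'$. Setting
$$z_j(t):=te^{i\alpha_j(t)},\qquad z'_j(t):=\varphi_j(t)\,e^{i\beta_j(\varphi_j(t))},$$
we now have $g(z_j')=f(z_j)$ for all $j$. The $\beta_j$ have the same cyclic order, contacts and profiles as the $\alpha'_j$, and they meet every valley of $g$. We use them as the marks of $g$.

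\s

\emph{Step 2: the map $H_0$.} Choose lifts $\alpha_1<\dots<\alpha_n<\alpha_{n+1}=\alpha_1+2\pi$, and likewise for the $\beta_j$. Define the bounded Puiseux series
$$b_j:=\log(\varphi_j/t)+i\big(\beta_j(\varphi_j)-\alpha_j\big).$$
By (\ref{slow}) and (\ref{compat}), $\beta_{j+1}(\varphi_{j+1})-\beta_j(\varphi_j)$ is positive and $\asymp t^{c_{j,j+1}}$. Hence the series
$$a_j:=(b_{j+1}-b_j)/(\alpha_{j+1}-\alpha_j)$$
is bounded, and $1+\im a_j(0)>0$. On the closure of $S_j$ put
$$H_0(z):=z\exp\big(b_j(t)+a_j(t)(\theta-\alpha_j(t))\big).$$
These subanalytic maps agree on the marks, and $H_0(z_j)=z'_j$. In the coordinates $(\log t,\theta)$ their second derivatives are bounded, and their Jacobian matrix is
$$\begin{pmatrix}1&\re a_j(0)\\0&1+\im a_j(0)\end{pmatrix}+o(1).$$

Let $u:=(\theta-\alpha_j)/(\alpha_{j+1}-\alpha_j)\in[0,1]$. For fixed $u$, $|H_0|$ increases with $t$. For fixed $|H_0|$, the argument of $H_0$ increases with $u$, since the Jacobian is positive. So $H_0$ maps $S_j$ bijectively onto the sector between $\beta_j$ and $\beta_{j+1}$.

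Thus $H_0$ is a homeomorphism, and $DH_0$ and its inverse are bounded. It is therefore bi-Lipschitz. In particular it maps arcs to arcs and preserves contacts. On each sector $|D^2H_0|\lesssim1/t$.

\s

\emph{Step 3: estimates.} Put $f_1:=g\circ H_0$ and $G:=|\nabla f|$. Let $\rho$ be the distance to the union of the marks and the origin, and $\Omega:=\{\rho>0\}$. Then $f_1=f$ off $\Omega$, and $f_1$, $f$ have the same sign on each sector. We claim that on $\Omega$
\begin{equation}\label{est}
|\nabla f_1|\asymp G,\qquad|D^2f|+|D^2f_1|\lesssim G/\rho,\qquad|f_1-f|\lesssim\rho\,G.
\end{equation}
This is clear if $n=0$. Otherwise take an arc $\alpha$ in $\Omega$, and a mark $\alpha_j$ with the largest contact $s$. Then $\rho\asymp t^{1+s}$ along $\alpha$. Among the $\beta_k$, the arc $H_0(\alpha)$ has the largest contact with $\beta_j$, again $s$.

By Lemma \ref{near} and (c.1), both $tG$ and $t|\nabla f_1|$ have order $e_{\alpha_j}(s)$ on $\alpha$. The same lemma gives $\rho\lesssim\rho_f$ and $\rho\lesssim\rho_g\circ H_0$. With (\ref{size}) and the Chain Rule, this proves the second estimate. The third follows by integrating from $\alpha_j$ along circles, as in (\ref{var}).

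Part (1) of the Fundamental Lemma describes the flat arcs in terms of contacts with the marks and the numbers $d_j$, $e_j$, $h_j$. Hence $f$ and $f_1$ have the same flat arcs and the same steep arcs in $\Omega$.

\s

\emph{Step 4: signs.} Let $\Phi$ be $f$ or $f_1$, written in polar coordinates. We show that the sign of $\Phi_\theta$ on a steep arc of $S_j$ is the same for both choices. Put $c:=c_{j,j+1}$.

A steep arc of $S_j$ is tangent to $\alpha_j$ or to $\alpha_{j+1}$. By symmetry, consider those tangent to $\alpha_j$. They form an interval of arcs. On each of them $|\Phi_\theta|\asymp tG\ne0$. So $\Phi_\theta$ has a constant sign $\eta$ on this interval; otherwise it would vanish on one of its arcs.

Take a rational $s$ with $c<s<d_j$, and put $\gamma_s:=\alpha_j+t^s$. This is a steep arc of $S_j$, and
\begin{equation}\label{incr}
\eta\,\big(\Phi(\gamma_s)-\Phi(\alpha_j)\big)\asymp t^{s+e_{\alpha_j}(s)}.
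\end{equation}
Indeed, choose $s<s_1<d_j$. The increment from $\alpha_j$ to $\gamma_{s_1}$ has higher order. Between $\gamma_{s_1}$ and $\gamma_s$ the function is monotone. Finally, $|\Phi_\theta|\asymp t^{e_{\alpha_j}(s)}$ for $t^s/2\le\theta-\alpha_j\le t^s$, by Lemma \ref{near}.

Suppose $c=0$. Since $\ord F(\alpha_j)>m$, we can take $s$ so small that $s+e_{\alpha_j}(s)<\ord F(\alpha_j)$. By (\ref{incr}), $\eta$ is then the sign of $\Phi(\gamma_s)$. This is the sign of $f$ on $S_j$.

Suppose $c>0$. Choose $c<s<\min(d_j,d_{j+1})$. The function $\Phi$ is monotone between $\alpha_j+t^s$ and $\alpha_{j+1}-t^s$. Its increment over the middle third of $S_j$ has order $c+e_{\alpha_j}(c)$. The increments over the two end pieces have higher order. So $\eta$ is the sign of $\Phi(\alpha_{j+1})-\Phi(\alpha_j)=F(\alpha_{j+1})-F(\alpha_j)$.

In both cases $\eta$ does not depend on the choice of $\Phi$.

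\s

\emph{Step 5: the correction.} Put $f_\lambda:=(1-\lambda)f+\lambda f_1$ for $0\le\lambda\le1$. Along an arc of $\Omega$, the series $\bar z\nabla f$ and $\bar z\nabla f_1$ have the same order. On a steep arc their leading coefficients have imaginary parts of the same sign, by Step 4. On a flat arc they have real parts of the same sign, by (\ref{euler}). So no convex combination of these coefficients vanishes. By Curve Selection, $|\nabla f_\lambda|\asymp G$ on $\Omega$, uniformly in $\lambda$.

In view of (\ref{est}), the Key Lemma applies to each pair $f_{k/M}$, $f_{(k+1)/M}$, with a fixed $K$ and $\varepsilon=O(1/M)$. Take $M$ large, and compose $H_0$ with the $M$ resulting maps. This proves (b), and Theorem I. \qed

\s

\textbf{Proof of (C)$\Rightarrow$(B).} We may assume $L=I$. Now $\alpha_1,\dots,\alpha_n$ are the centres of all the valleys. If there are none, take $H_0=\mathrm{id}$ and omit Step 1.

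\s

\emph{Step 1: the map $H_0$.} By (C.2), $\psi_j=t+o(t)$ for each dry valley. The strict form of Lemma \ref{clock} gives series $\varphi_j=t+o(t)$ with
\begin{equation}\label{fine}
\varphi_j-\varphi_k=o(t^{1+c_{jk}}),\qquad v_j'(\varphi_j)=v_j+o(t^{d_j+e_j}).
\end{equation}
For a valley which is not dry, the second relation comes directly from (C.2); both sides vanish if $d_j=\infty$. Define $b_j(t)$ by
$$\varphi_j\,e^{i\alpha_j'(\varphi_j)}=te^{i\alpha_j}(1+b_j).$$
By (C.1), (\ref{slow}) and (\ref{fine}), we have $b_j=o(1)$ and $b_j-b_k=o(t^{c_{jk}})$.

We interpolate the $b_j$ with the partition of unity of Kuo and Paunescu \cite[\S3]{KuPau}, written in polar coordinates:
$$q_j:=|e^{i\theta}-e^{i\alpha_j(t)}|^2,\qquad\chi_j:=\frac{q_j^{-1}}{\sum_lq_l^{-1}},\qquad H_0(z):=z\Big(1+\sum_j\chi_jb_j\Big).$$
Clearing denominators shows that $\chi_j$ is analytic for $t>0$, and equals $1$ on $\alpha_j$. Thus $H_0$ is subanalytic, is analytic off $0$, and maps $\alpha_j$ onto $\alpha_j'$.

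Let $\partial$ be $\partial_\theta$ or $t\partial_t$, so that $|\partial q_l|\lesssim q_l^{1/2}$. At a given point let $q_k$ be the smallest of the $q_l$. Writing $\chi_j=(q_k/q_j)/\sum_l(q_k/q_l)$, we find
$$|\partial\chi_j|\lesssim q_j^{-1/2}\lesssim t^{-c_{jk}}\qquad(j\ne k).$$
Now $\sum_j\chi_jb_j=b_k+\sum_{j\ne k}\chi_j(b_j-b_k)$. So this sum and its derivatives $\partial$ tend to $0$. Hence $H_0$ is a $C^1$ diffeomorphism with $DH_0(0)=I$.

\s

\emph{Step 2: estimates.} Put $f_1:=g\circ H_0$, $G:=|\nabla f|$, $\rho:=\rho_f$ and $\Omega:=\{\rho>0\}$. The complement of $\Omega$ consists of $0$ and the singular arcs, where $f_1=f=0$. We claim that on $\Omega$
\begin{equation}\label{small}
|\nabla f_1-\nabla f|=o(G),\qquad|f_1-f|=o(\rho\,G).
\end{equation}
Take an arc $\alpha$ in $\Omega$, and let $\alpha'$ be its image under $H_0$. If $\alpha$ is tangent to no centre, then $\rho\asymp t$ and $tG\asymp t^m$ along $\alpha$. Both estimates then follow from $p=p'$.

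Otherwise let $\alpha_k$ be a centre with the largest contact $s>0$. The second formula of (\ref{c1}) holds for $H_0$. With (\ref{slow}), it gives $\lt(\alpha'-\alpha_j')=\lt(\alpha-\alpha_j)$ for all centres tangent to $\alpha$. In particular $\alpha'_k$ has the largest contact with $\alpha'$.

By Lemma \ref{near} and $\Lambda_k=\Lambda'_k$, the factors of (\ref{fact}) for $f$ on $\alpha$ have the same leading terms as those for $g$ on $\alpha'$. The value $U(\theta_0,0)$ is determined by $p$. Hence $\lt\Gamma'(\alpha')=\lt\Gamma(\alpha)$. This proves the first estimate along every arc, and so uniformly.

Integrating it from $\alpha_k$ along circles, and using (\ref{fine}), we get on $\alpha$
$$f_1-f=o(t^{d_k+e_k})+o\big(t^{s+e_{\alpha_k}(s)}\big).$$
By Lemma \ref{near}, $\rho\,G$ has order $s_0+e_{\alpha_k}(s_0)$, where $s_0=\min(s,d_k)$. The second estimate follows.

\s

\emph{Step 3: the correction.} By (\ref{size}) and (\ref{small}), the Key Lemma applies to $f$ and $f_1$, with $\varepsilon$ as small as we wish on a small enough disc. By uniqueness, the resulting map $H_1$ does not depend on $\varepsilon$. Thus $f_1\circ H_1=f$, and $DH_1\to I$ as $z\to0$ in $\Omega$.

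It remains to examine $H_1$ near a point $z_0\ne0$ of a singular arc $\alpha_k$. Let $u:=\theta-\alpha_k(t)$. Near $z_0$ we can write $f=u^\mu a$ with $\mu\ge2$, where $a$ is analytic. By (\ref{size}), $a$ does not vanish on the arc near $0$. As $u\to0$, the ratio $\rho\,G/|f|$ stays below a bound independent of $z_0$. By (\ref{small}), $f_1=u^\mu a_1$ with $a_1$ analytic and $a_1/a>0$.

Put $V:=u|a|^{1/\mu}$ and $V_1:=u|a_1|^{1/\mu}$. The map $H_1$ moves each point in the direction $\pm\nabla V$, and does not move it across the arc. Hence $H_1(z)=z+\lambda\nabla V(z)$, where $\lambda$ is a small solution of
$$V_1(z+\lambda\nabla V(z))=V(z).$$
At $z=z_0$, $\lambda=0$, the $\lambda$-derivative of the left side is $\langle\nabla V_1,\nabla V\rangle>0$. By the Implicit Function Theorem, $H_1$ is analytic near $z_0$.

So $H_1$ is analytic off $0$, and by continuity $DH_1\to I$ as $z\to0$. Therefore $H:=H_0\circ H_1$ is a subanalytic $C^1$ diffeomorphism, analytic off $0$, with $DH(0)=I$ and $g\circ H=f$. This proves (B), and Theorem II. \qed

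\end{document}
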